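\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{propn}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\title{The optimal period of a trajectoid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
{\renewcommand{\thefootnote}{}
\footnotetext{\emph{MSC 2020.} 53A17, 34L40, 60L20.}
\footnotetext{\emph{Key words and phrases.} Trajectoid, rolling sphere, L\'evy area, rough path, Rudin--Shapiro sequence.}}

\begin{abstract}
A ball rolls along a periodic plane path, one period of which has length $L$ and displacement $d$. We show that, for $n\ge2$, the radius can be chosen so that the ball regains its orientation after exactly $n$ periods whenever
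$$
d/L\ \ge\ \sin(\pi/2n).
$$
The path need only be rectifiable. In particular, every periodic graph of slope at most $1$ has a two-period trajectoid.

The constant is optimal for every $n$, even among paths without corners. With $d/L$ arbitrarily close to the threshold, there are graphs of class $C^{1,1/2}$ along which no ball of any radius regains its orientation in $n$ or fewer periods. To construct them we replace each corner of a polygon by a continuous turn which has almost the same effect at all radii simultaneously. The error is controlled through the L\'evy area of a modulated Rudin--Shapiro series.
\end{abstract}

\section*{Introduction}

Consider a unit speed plane path whose tangent $T(s)$ has period $L$. A ball of radius $r$ which rolls along it without slipping or pivoting has orientation $R(s)\in SO(3)$, where
\begin{equation}\label{e.roll}
R'(s)v=r^{-1}\,\big(e_3\times T(s)\big)\times R(s)v\quad(v\in\R^3),\qquad R(0)=\Id .
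\end{equation}
Write $R_r=R(L)$. We say that the path \emph{closes after $n$ periods} if $R_r^{\,n}=\Id$ for some $r>0$. This is the condition under which Sobolev et al.\ \cite{nature} carve an \emph{$n$-period trajectoid}, a solid which follows the path indefinitely. We study only this condition, and not the mechanics of the solid.

Eckmann, Sobolev and Tlusty \cite{est} proved that every piecewise $C^{1,\beta}$ path closes after some number of periods. V\'arkonyi \cite{var} proved that a twice differentiable path closes after $n$ periods for all large $n$; see also M\"uller \cite{mul}. In experiments two periods almost always suffice. Nevertheless, \cite[Theorem 2]{est} gives wedge-shaped paths which need arbitrarily many, and these have corners.

This work leaves two questions open. How many periods can a path need, in terms of its geometry? Can a path with a continuous tangent need more than two? We answer both. The first has a sharp answer in terms of the ratio of displacement to length, or of the slope. The answer to the second is yes, and a $\frac12$-H\"older tangent does not improve the worst case at all. The conjecture in \cite{est} on the density of two-period paths is a different question, which we do not address.

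There are two cases, according to the size of $d/L$. When $d/L\ge\sin(\pi/2n)$, we use the fact that the trace of the lift of $R_r$ to $SU(2)$ is an entire function of $1/r$ of exponential type. Sampling it gives an exact formula for $d/L$. The argument is a form of the classical proof of Bernstein's inequality by interpolation \cite{boas}.

When $d/L<\sin(\pi/2n)$, a zigzag turns every ball through less than $2\pi/n$. Rounding its corners destroys this property, because a small enough ball follows a smooth turn adiabatically (Remark \ref{r.adiabatic}). We keep it as follows. A corner acts by a matrix whose off-diagonal entry has a phase, and changing the phases of all corners by a common amount does not change the trace. We use this freedom twice. A Blaschke factor breaks each corner into small ones, while the sum of their squares stays bounded. A Rudin--Shapiro phase then makes each small corner continuous, with an error which is cubic in its angle.

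Several ingredients are borrowed. The first step uses layer stripping for the $SU(2)$ nonlinear Fourier transform \cite{tsai,amt}. The unimodular function in the second step is built like a minimum-shift keying signal \cite{msk}, from the sequence of Rudin and Shapiro \cite{rudin}. The cubic bound comes from Lyons' extension theorem \cite{lyons}. Changing the jumps of a driving path one at a time, and summing the local errors, is a technique used by Williams \cite{wil} for L\'evy processes.

Section \ref{s.one} deals with paths above the threshold and Section \ref{s.two} with paths below it. The two replacement theorems needed there are proved in Section \ref{s.proofs}. The appendix shows how to prevent a path from closing after a single period.

\section{Periodic paths -- $d/L\ge\sin(\pi/2n)$}\label{s.one}

Throughout, $T=(\cos2\theta,\sin2\theta)$ with $\theta$ measurable, and $d=|\int_0^LT\,ds|$. The aim of this section is the following theorem.

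\begin{thm}\label{t.upper}
Let $n\ge2$ and $\sigma=\sin(\pi/2n)$. If $d/L\ge\sigma$, then there is an $r>0$ for which $R_r$ is a rotation through $2\pi/n$. If $d/L>\sigma$, one can take $r\ge L/(2\pi K)$, where $K$ is any odd integer with $K\ge4\pi^{-2}(d^2/L^2-\sigma^2)^{-1}$.
\end{thm}

We first lift \eqref{e.roll} to $SU(2)$. For $z\in\mathbb C$ put
$$
D=\begin{pmatrix}i&0\\0&-i\end{pmatrix},\qquad
J(z)=\begin{pmatrix}0&z\\-\bar z&0\end{pmatrix},\qquad J=J(1).
$$

\begin{defn}
The \emph{discriminant} of $\theta$ is $f_\theta(\xi)=\frac12\tr V(L)$, where
\begin{equation}\label{e.V}
V'=\tfrac{\xi}{2}\,V\,e^{\theta J}De^{-\theta J},\qquad V(0)=\Id .
\end{equation}
\end{defn}

In unit quaternions, \eqref{e.roll} reads $U'=(2r)^{-1}e^{\theta\mathbf k}\,\mathbf j\,e^{-\theta\mathbf k}\,U$. If $-\mathbf j$ is represented by $D$ and $\mathbf k$ by $J$, then $V=U^{-1}$ solves \eqref{e.V} with $\xi=1/r$. Hence
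\begin{equation}\label{e.angle}
R_r\ \text{ is a rotation through }\ 2\arccos f_\theta(1/r).
\end{equation}

\begin{propn}\label{p.sum}
Let $\xi_k=2\pi k/L$. Then
\begin{equation}\label{e.sum}
\frac{d^2}{L^2}=\frac4{\pi^2}\sum_{k=1}^\infty(-1)^{k+1}\,\frac{1-f_\theta(\xi_k)}{k^2}.
\end{equation}
\end{propn}

\begin{proof}
The series of iterated integrals for \eqref{e.V} shows that $f=f_\theta$ is entire, with $|f(\xi)|\le e^{L|\xi|/2}$. On the real line $|f|\le1$. The function $f$ is even, because conjugation by $J$ changes the sign of $D$. Its expansion at zero begins
$$
f(\xi)=1-\frac{\xi^2}4\iint_{0<u<v<L}T(u)\cdot T(v)\,du\,dv+O(\xi^4)=1-\frac{d^2\xi^2}8+O(\xi^4).
$$
So $g(\xi)=(1-f(\xi))/\xi$ has exponential type at most $L/2$, lies in $L^2(\R)$, and satisfies $g(0)=0$ and $g'(0)=d^2/8$. By the Paley--Wiener and sampling theorems,
$$
g(\xi)=\sum_{k\in\Z}g(\xi_k)\,\frac{\sin(L(\xi-\xi_k)/2)}{L(\xi-\xi_k)/2}
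$$
locally uniformly in $\mathbb C$. Differentiation at zero gives $g'(0)=\sum_{k\ne0}(-1)^{k+1}g(\xi_k)/\xi_k$, which is \eqref{e.sum}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.upper}]
The even terms of \eqref{e.sum} are at most zero, and $\sum_{k\text{ odd}}k^{-2}=\pi^2/8$. If $1-f_\theta(\xi_k)<2\sigma^2$ for all odd $k$, it would follow that $d/L<\sigma$. Hence
$$
f_\theta(\xi_k)\le1-2\sigma^2=\cos(\pi/n)
$$
for some odd $k$. Since $f_\theta(0)=1$, there is a $\xi\in(0,\xi_k]$ with $f_\theta(\xi)=\cos(\pi/n)$. Now use \eqref{e.angle}.

The odd terms with $k>K$ contribute at most $4/(\pi^2K)$ to \eqref{e.sum}. So, under the second hypothesis, the same argument gives $k\le K$.
\end{proof}

By a \emph{periodic graph} we mean the graph of a Lipschitz function $y$ whose derivative is periodic.

\begin{cor}\label{c.graph}
A periodic graph with $|y'|\le\cot(\pi/2n)$ closes after $n$ periods. In particular, it closes after two periods if $|y'|\le1$.
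\end{cor}

\begin{proof}
The first component of $T$ is at least $\sin(\pi/2n)$ almost everywhere.
\end{proof}

\section{Periodic paths -- $d/L<\sin(\pi/2n)$}\label{s.two}

From now on $\theta$ itself is $L$-periodic. We show that the constants above cannot be improved, even when corners are forbidden.

\begin{thm}\label{t.lower}
Let $n\ge2$, $0<\delta<\sin(\pi/2n)$ and $\varepsilon>0$. There is a periodic graph of class $C^{1,1/2}$, with
$$
|d/L-\delta|<\varepsilon,\qquad |y'|<\delta^{-1}\sqrt{1-\delta^2}+\varepsilon,
$$
such that for every $r>0$ the rotation angle of $R_r$ lies strictly between $0$ and $2\pi/n$. In particular, the graph does not close after $m$ periods for any $m\le n$.
\end{thm}

Taking $\delta$ close to $\sin(\pi/2n)$, and applying Theorem \ref{t.upper} with $n+1$ in place of $n$, we obtain the following.

\begin{cor}
The constants $\sin(\pi/2n)$ in Theorem \ref{t.upper} and $\cot(\pi/2n)$ in Corollary \ref{c.graph} are optimal among $C^{1,1/2}$ graphs. Every integer $m\ge3$ is the least number of periods after which some such graph closes.
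\end{cor}

The construction starts from a polygon.

\begin{eg}\label{x.zigzag}
Let $2\theta=\arccos\delta$ on one half of a period and $2\theta=-\arccos\delta$ on the other. Then $d/L=\delta$. Multiplying the two exponentials in \eqref{e.V} gives
$$
f_\theta(\xi)=1-2\delta^2\sin^2(\xi L/4)\ \ge\ 1-2\delta^2 .
$$
\end{eg}

The main step is to remove the corners while changing the discriminant very little on the whole real line.

\begin{thm}\label{t.approx}
Let $\theta$ be a periodic step function whose jumps have modulus less than $\pi/2$, and let $\varepsilon>0$. There is a periodic $\frac12$-H\"older function $\tilde\theta$ such that
$$
\sup_{\xi\in\R}|f_{\tilde\theta}(\xi)-f_\theta(\xi)|<\varepsilon,\qquad
\min\theta-\varepsilon<\tilde\theta<\max\theta+\varepsilon,
$$
and $\tilde\theta=\theta$ at distance more than $\varepsilon$ from the jumps.
\end{thm}

\subsection{Scattering matrices.}

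For $|z|=1$ put
$$
E(t,z)=\cos t\,\Id+\sin t\,J(z),\qquad M^{z}=\diag(z,1)\,M\diag(z,1)^{-1}.
$$
Thus $E(t,w)^z=E(t,zw)$. All matrix norms are operator norms.

\begin{defn}
Let $Z(s)=V(s)e^{\theta(s)J}e^{-\xi sD/2}$. The \emph{scattering matrix} of $\theta$ on $[s,s']$ is $S(\xi)=Z(s)^{-1}Z(s')\in SU(2)$.
\end{defn}

Scattering matrices multiply from left to right over adjacent intervals. The following properties are immediate from \eqref{e.V}.
\begin{enumerate}
\item[(S1)] On $[0,L]$ we have $f_\theta(\xi)=\frac12\tr\big(S(\xi)e^{\xi LD/2}\big)$.
\item[(S2)] Where $\theta$ is absolutely continuous, $Z'=Z\,J(\theta'(s)e^{i\xi s})$. A jump of size $t$ at $s$ contributes the factor $E(t,e^{i\xi s})$.
\item[(S3)] If $\varphi$ has scattering matrix $S(\xi)$, then $\mathrm{const}+\varphi((s-s_0)/h)$ has scattering matrix $S(h\xi)^{z}$ on the corresponding interval, where $z=e^{i\xi s_0}$.
\item[(S4)] For fixed $\xi$, $S(\xi)$ is continuous under uniform convergence of $\theta$.
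\end{enumerate}

\begin{rem}\label{r.adiabatic}
Suppose that $\theta$ is absolutely continuous. By the Riemann--Lebesgue lemma, $\int_0^s\theta'(u)e^{i\xi u}du\to0$ uniformly on $[0,L]$ as $\xi\to\infty$. Integration by parts in (S2) gives $S(\xi)\to\Id$. So $f_\theta(\xi)=\cos(\xi L/2)+o(1)$, and the path closes after two periods. This standard adiabatic estimate is the reason why the tangent in Theorem \ref{t.lower} has to be rough.
\end{rem}

A \emph{profile} for $t$ is a function $\varphi$ on an interval $[-b,b]$, with $\varphi(-b)=0$ and $\varphi(b)=t$, which is either continuous or a step function with jumps in the interior. We write $S_\varphi$ for its scattering matrix.

\begin{lem}\label{l.replace}
Let the periodic step function $\theta$ have jumps $t_l$ at points $0<s_1<\dots<s_m<L$. Suppose that there are profiles $\varphi_l$ for $t_l$, and a single function $B:\R\to\{|z|=1\}$, such that
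$$
\sup_\xi\|S_{\varphi_l}(\xi)-E(t_l,B(\xi))\|\le\varepsilon_l\qquad(1\le l\le m).
$$
For small $h>0$, define $\tilde\theta$ by replacing $\theta$ near each $s_l$ with $\theta(s_l-)+\varphi_l((s-s_l)/h)$. Then $\sup_\xi|f_{\tilde\theta}-f_\theta|\le\sum_l\varepsilon_l$.
\end{lem}

\begin{proof}
The scattering matrix of $\theta$ on $[0,L]$ is $S=\prod_lE(t_l,e^{i\xi s_l})$. All factors are unitary, so errors add. By (S3), the scattering matrix of $\tilde\theta$ is therefore within $\sum_l\varepsilon_l$ of
$$
\prod_lE\big(t_l,B(h\xi)e^{i\xi s_l}\big)=S^{B(h\xi)}.
$$
Diagonal matrices commute with $e^{\xi LD/2}$, so $S^{B(h\xi)}$ and $S$ give the same trace in (S1).
\end{proof}

\subsection{Removal of corners.}

We apply Lemma \ref{l.replace} with two kinds of profile. The first breaks up a corner of any size.

\begin{thm}\label{t.split}
Let $0<c<1$, $\eta=(1-c^2)/c^2$ and $B_c(\xi)=(e^{i\xi}+c)/(1+ce^{i\xi})$. For $0<|t|<\pi/2$ and $\varepsilon>0$ there is a step profile $\varphi$ for $t$, with successive jumps $t_0,\dots,t_k\in(-\pi/2,\pi/2)$, such that
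\begin{enumerate}
\item[\rm(i)] $\sup_\xi\|S_\varphi(\xi)-E(t,B_c(\xi))\|\le\varepsilon$;
\item[\rm(ii)] $\tan t_0=c\tan t$, and for $1\le j\le k$,
$$|\tan t_j|\le\eta|\sin t|,\qquad |t_0+\dots+t_{j-1}-t|\le\eta|t|;$$
\item[\rm(iii)] $\prod_j\cos t_j\ge\cos t$.
\end{enumerate}
\end{thm}

The second makes a small corner continuous.

\begin{thm}\label{t.rough}
There are constants $C_0,b_0$ and a function $B:\R\to\{|z|=1\}$ with the following property. For each $b\ge b_0$ there is a $\frac12$-H\"older profile $\varphi$ for $1$ on $[-b,b]$ such that $|\varphi|\le C_0$ and
$$
\sup_\xi\|S_{t\varphi}(\xi)-E(t,B(\xi))\|\le C_0\big(|t|^3+|t|\,b^{-2/5}\big)\qquad(|t|\le1).
$$
\end{thm}

Both theorems are proved in Section \ref{s.proofs}.

\begin{proof}[Proof of Theorem \ref{t.approx}]
We may assume that $\theta$ does not jump at $0$, since a shift of the parameter does not change the discriminant. Choose $c$ so close to $1$ that $\eta\le1/3$ and $3\pi\eta<\varepsilon$. By a \emph{round} we mean the replacement of all jumps, as in Lemma \ref{l.replace}, by profiles from Theorem \ref{t.split}. A round can be made to change the discriminant by as little as we please. Whatever accuracies are chosen, the following three facts hold.

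First, by (ii), a round multiplies the largest value of $|\tan t|$ over the jumps by at most $\max(c,\eta)<1$.

Second, by (iii), a round does not increase the sum of $-2\log\cos t$ over the jumps in a period. Since $t^2\le-2\log\cos t$, the sum $\sum t^2$ stays bounded.

Third, after any number of rounds, the profile which has replaced a jump $t$ takes its values in $t\cdot[0,1+3\eta]$. This follows by induction on the number of rounds. The part descended from $t_0$ takes values in $t_0\cdot[0,1+3\eta]\subset t\cdot[0,1+3\eta]$. The part descended from $t_j$, for $j\ge1$, stays within $\eta|t|+(1+3\eta)\eta|t|\le3\eta|t|$ of $t$.

By the first two facts we can fix in advance a number $q$ of rounds after which
$$
\max|t|\le1,\qquad C_0\max|t|<\varepsilon/2,\qquad C_0\sum|t|^3<\varepsilon/3 .
$$
Perform these rounds, each with total error less than $\varepsilon/(3q)$. Next choose $b\ge b_0$ with $C_0b^{-2/5}\sum|t|<\varepsilon/3$. Apply Lemma \ref{l.replace} once more, with the profiles $t\varphi$ of Theorem \ref{t.rough}.

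The resulting function is continuous and consists of finitely many $\frac12$-H\"older pieces in each period. Its discriminant is within $\varepsilon$ of $f_\theta$. By the third fact and the bound on $C_0\max|t|$, it has the required range. Taking $h$ small at each stage confines all changes to the $\varepsilon$-neighbourhood of the original jumps.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.lower}]
The function $\theta$ of Example \ref{x.zigzag} has jumps $\pm\arccos\delta$, and $f_\theta\ge1-2\delta^2>\cos(\pi/n)$. Apply Theorem \ref{t.approx} with a small tolerance. The new function is still constant on some interval, so Lemma \ref{l.one} of the appendix applies to it. We obtain a $\frac12$-H\"older function $\theta^*$ with
$$
\cos(\pi/n)<f_{\theta^*}(\xi)<1\qquad\text{for all }\xi>0 .
$$
By \eqref{e.angle} this is the assertion about $R_r$.

If the tolerances are small enough, $\sup|2\theta^*|$ is as close as we wish to $\arccos\delta<\pi/2$. The path is then a graph of class $C^{1,1/2}$ with the stated slope. Also $\theta^*$ is as close as we wish to $\theta$ in $L^1[0,L]$, which gives the bound on $d/L$.
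\end{proof}

\section{Proofs of Theorem \ref{t.split} and Theorem \ref{t.rough}}\label{s.proofs}

\begin{proof}[Proof of Theorem \ref{t.split}]
Write $z=e^{i\xi}$. We construct vectors $u_j,v_j\in\R^2$ such that the second coordinate of $u_j$ is positive and
\begin{equation}\label{e.uv}
u_j\cdot v_j=c,\qquad |u_j|^2+|v_j|^2=1+c^2 .
\end{equation}
Then $(u_j+zv_j)/(1+cz)$ is a unit vector. Let $G_j(z)$ be the matrix in $SU(2)$ which has it as second column. We start with
$$
u_0=(c\sin t,\cos t),\qquad v_0=(\sin t,c\cos t),
$$
so that $G_0=E(t,B_c)$.

Given $u_j$ and $v_j$, write $u_j=\sqrt{x_j}\,(\sin a_j,\cos a_j)$ with $|a_j|<\pi/2$. By \eqref{e.uv},
$$
e^{-a_jJ}u_j=(0,\sqrt{x_j}),\qquad e^{-a_jJ}v_j=(y_j,c/\sqrt{x_j}),\qquad
y_j^2=\frac{(1-x_j)(x_j-c^2)}{x_j}.
$$
Put $u_{j+1}=(y_j,\sqrt{x_j})$ and $v_{j+1}=(0,c/\sqrt{x_j})$. These satisfy \eqref{e.uv}. Comparison of second columns gives $G_j=E(a_j,1)\,G_{j+1}^{\,z}$, and hence
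\begin{equation}\label{e.strip}
G_0=E(a_0,1)E(a_1,z)\cdots E(a_{k-1},z^{k-1})\,G_k^{\,z^k}.
\end{equation}

We have $x_0=1-(1-c^2)\sin^2t\in(c^2,1)$, and
$$
x_{j+1}=x_j+y_j^2,\qquad 1-x_{j+1}=c^2(1-x_j)/x_j .
$$
So $x_j$ increases to $1$ and $y_j\to0$. Therefore $G_j\to\Id$ uniformly on $|z|=1$. Moreover $\tan a_0=c\tan t$, and
\begin{equation}\label{e.tan}
|\tan a_{j+1}|=\frac{\sqrt{(1-x_j)(x_j-c^2)}}{x_j}\le\frac{\sqrt{(1-x_0)(1-c^2)}}{c^2}=\eta|\sin t| .
\end{equation}

At $z=1$ we can write $G_j(1)=e^{\tau_jJ}$ with $|\tau_j|<\pi/2$. Here $\tau_0=t$ and $\tan\tau_{j+1}=y_j/(\sqrt{x_j}+c/\sqrt{x_j})$, so $|\tau_j|\le|a_j|$ for $j\ge1$. Also $\tau_j\equiv a_j+\tau_{j+1}$ modulo $2\pi$. All three angles have modulus less than $\pi/2$, so this is an equality. Thus $a_0+\dots+a_{j-1}=t-\tau_j$.

Let $\varphi$ have the jumps $t_j=a_j$ at $j=0,\dots,k-1$, and the jump $t_k=\tau_k$ at $k$. It is a profile for $t$. By (S2) and \eqref{e.strip}, $S_\varphi$ is within $\|G_k-\Id\|+|\tau_k|$ of $G_0$. This gives (i) for large $k$. Part (ii) follows from \eqref{e.tan} and $|\tau_j|\le|a_j|$. Finally, $\cos^2a_0=x_0^{-1}\cos^2t$ and $\cos^2a_{j+1}=x_j/x_{j+1}$, so
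$$
\prod_{j=0}^k\cos^2t_j\ge\prod_{j=0}^k\cos^2a_j=\frac{\cos^2t}{x_k}\ge\cos^2t.\qedhere
$$
\end{proof}

We turn to Theorem \ref{t.rough}. The Rudin--Shapiro polynomials are defined by $p_0=q_0=1$ and
$$
p_{k+1}=p_k+z^{2^k}q_k,\qquad q_{k+1}=p_k-z^{2^k}q_k .
$$
They satisfy $|p_k|^2+|q_k|^2=2^{k+1}$ on $|z|=1$. Let $\epsilon_m=\pm1$ be the coefficient of $z^m$ in $p_k$ for large $k$, and set
$$
c_m=i^m\epsilon_{|m|}\qquad(m\in\Z).
$$
Then $c_0=1$ and $c_{-m}=\bar c_m$. Below, $C$ denotes constants which do not depend on any of the parameters. The first bound in the next lemma is classical \cite{rudin}, and correlation bounds like the second appear in \cite{ms}.

\begin{lem}\label{l.rs}
For every finite interval $\Lambda\subset\Z$, every $s\in\R$ and every integer $h\ne0$,
$$
\Big|\sum_{m\in\Lambda}c_me^{ims}\Big|\le C|\Lambda|^{1/2},\qquad
\Big|\sum_{m\in\Lambda}c_m\bar c_{m+h}\Big|\le C(|h|\,|\Lambda|)^{1/2}.
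$$
\end{lem}

\begin{proof}
Split $\Lambda$ at the origin. In the second sum, also discard the at most $\min(|h|,|\Lambda|)$ terms in which $m$ and $m+h$ have opposite signs. It then suffices to treat $(\epsilon_m)_{m\ge0}$, with $h>0$.

By the recursion, each dyadic block of $2^k$ indices carries the coefficients of $\pm p_k$ or $\pm q_k$. An interval is a disjoint union of dyadic blocks, with at most two of each length. This gives the first bound.

For the second we may assume that $h<|\Lambda|$. Choose $k$ with $(h|\Lambda|)^{1/2}\le2^k<2(h|\Lambda|)^{1/2}$. Apart from at most $2^{k+2}$ indices, $\Lambda$ is a union of dyadic blocks of length $2^{k+1}$. The two halves of such a block carry $\pm p_k$ and $\pm q_k$. The terms with $m$ and $m+h$ in the same half add up to the coefficient of $z^h$ in $|p_k|^2+|q_k|^2$, which is zero. There are at most $2h$ other terms in each block. The sum is therefore at most $2^{k+2}+h|\Lambda|2^{-k}$ in modulus.
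\end{proof}

Fix a smooth even function $g\ge0$, supported in $[-1,1]$, with $g(\xi)^2+g(\xi-1)^2=1$ on $[0,1]$. Let $w$ be the real Schwartz function with $\int w(s)e^{i\xi s}ds=g(\xi)$. Define
$$
\beta_N(s)=w(s)\sum_{|m|\le N}c_me^{-ims},\qquad
B_N(\xi)=\int\beta_N(s)e^{i\xi s}ds=\sum_{|m|\le N}c_m\,g(\xi-m),
$$
and let $B=\lim_NB_N$. The function $\beta_N$ is real. Of two consecutive numbers $c_m$, one is real and the other is imaginary. Hence
\begin{equation}\label{e.flat}
|B|=1,\qquad B(0)=1,\qquad B_N=B\text{ on }[-N,N],\qquad |B_N|\le\mathbf 1_{[-N-1,N+1]} .
\end{equation}

By (S2), the path which drives the scattering equation has derivative $F(s)=\beta_N(s)e^{i\xi s}$. For an interval $I$ put
$$
X_I=\int_IF(u)\,du,\qquad Y_I=\iint_{u<v;\ u,v\in I}F(u)\overline{F(v)}\,du\,dv .
$$
Up to sign, the imaginary part of $Y_I$ is the L\'evy area of this path. We need bounds which are uniform in the frequency $\xi$. The decomposition into dyadic frequency blocks used below is a standard one for L\'evy areas; compare \cite{gip}.

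\begin{propn}\label{p.area}
Let $\xi\in\R$, $N\ge2|\xi|+2$ and $0<|I|\le1$. Put $\|w\|_I=\sup_I(|w|+|w'|)$. Then
$$
|X_I|\le C\|w\|_I\,|I|^{1/2},\qquad |Y_I|\le C\|w\|_I^2\,|I|\log(e/|I|).
$$
\end{propn}

\begin{proof}
The estimates are homogeneous in $w$, so we take $\|w\|_I=1$. Let $\nu=\lfloor\xi\rfloor$ and $W(s)=w(s)e^{i(\xi-\nu)s}$. Then
$$
F=W\sum_{a\in\Z}d_ae^{ias},\qquad d_a=c_{\nu-a}\mathbf 1_{\{|a-\nu|\le N\}} .
$$
The sequence $(d_a)$ satisfies both bounds of Lemma \ref{l.rs}. Let $K=\lceil1/|I|\rceil$ and $A_j=2^jK$ for $j\ge0$. Put
$$
P=\sum_{|a|\le K}d_ae^{ias},\qquad Q_j=\sum_{A_j<|a|\le2A_j}\frac{d_a}{ia}e^{ias},\qquad Q=\sum_jQ_j .
$$
Lemma \ref{l.rs} and summation by parts give
\begin{equation}\label{e.blocks}
|P|\le CK^{1/2},\qquad |Q_j|\le CA_j^{-1/2},\qquad |Q_j'|\le CA_j^{1/2}.
\end{equation}

The primitive of $F$ which vanishes at the left end of $I$ has the form $WQ+H$, where $H'=WP-W'Q$. On $I$ we have $|WQ|+|H|\le CK^{-1/2}$ and $|H'|\le CK^{1/2}$. This proves the bound on $X_I$. Next expand $Y_I=\int_I(WQ+H)\overline{(WQ+H)'}$, and integrate the term $H\,\overline{(WQ)'}$ by parts. We find that
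$$
Y_I=\sum_{j,k}\int_Iw^2\,Q_k\overline{Q_j'}+O(|I|).
$$
Integrate the terms with $k<j$ by parts as well. The boundary terms, and the terms containing $(w^2)'$, add up to $O\big(\sum_{j,k}(A_jA_k)^{-1/2}\big)=O(|I|)$. Therefore
\begin{equation}\label{e.Y}
|Y_I|\le C|I|+\sum_j\Big(\Big|\int_Iw^2\Phi_j\Big|+\Big|\int_Iw^2\Psi_j\Big|\Big),
\end{equation}
where $\Phi_j=Q_j\sum_{k\le j}\overline{Q_k'}$ and $\Psi_j=Q_j\sum_{k<j}\overline{Q_k'}$.

Let $\Phi$ be either $\Phi_j$ or $\Psi_j$. By \eqref{e.blocks}, $|\Phi|\le C$, so its integral in \eqref{e.Y} is $O(|I|)$. We also need a bound which decays in $j$. The Fourier coefficient $\hat\Phi(h)$ is the sum of $d_a\bar d_{a-h}/(ia)$ over at most four intervals contained in $A_j<|a|\le2A_j$. Lemma \ref{l.rs} and summation by parts give
$$
|\hat\Phi(h)|\le C(|h|/A_j)^{1/2}\qquad(h\ne0).
$$
Clearly $\hat\Psi_j(0)=0$. In $\hat\Phi_j(0)=\sum|d_a|^2/(ia)$ the terms $a$ and $-a$ cancel, unless $N-|\nu|<|a|\le N+|\nu|$. Since $|\nu|\le N/2$, it follows that $\hat\Phi_j(0)=0$ for all but at most three values of $j$. Those values contribute $O(|I|)$ to \eqref{e.Y}.

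For the other values of $j$, apply Parseval's identity on an interval of length $2\pi$ containing $I$. The Fourier coefficients of $w^2\mathbf 1_I$ are $O(1/|h|)$. Take $M=\lceil A_j^{1/2}\rceil$, and use the Cauchy--Schwarz inequality and $|\Phi|\le C$ for $|h|>M$. This gives
$$
\Big|\int_Iw^2\Phi\Big|\le C\sum_{0<|h|\le M}(|h|A_j)^{-1/2}+CM^{-1/2}\le CA_j^{-1/4}.
$$
So \eqref{e.Y} is at most $C|I|+C\sum_j\min(|I|,2^{-j/4})\le C|I|\log(e/|I|)$.
\end{proof}

To pass to higher iterated integrals we use Lyons' extension theorem in the following form.

\begin{thm}[{\cite[Theorem 2.2.1]{lyons}}]\label{t.lyons}
Let $2<p<3$, and let $\omega$ be a finite atomless measure on a compact interval. Let $\mathbf x^k_I$ denote the $k$-th iterated integral over $I$ of a smooth path in $\R^2$. Suppose that $|\mathbf x^k_I|\le\omega(I)^{k/p}$ for $k=1,2$ and all subintervals $I$. Then
$$
|\mathbf x^k_I|\le\frac{(C_p\,\omega(I))^{k/p}}{\Gamma(1+k/p)}\qquad\text{for all }k\ge1,
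$$
where $C_p$ depends only on $p$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{t.rough}]
Fix $\xi$ and let $N\ge2|\xi|+2$. Take $p=5/2$ and $\omega(I)=C_1\int_I(1+u^2)^{-1}du$. If $C_1$ is a large enough constant, the path $\int F$ satisfies the hypothesis of Theorem \ref{t.lyons}. To see this, note that the entries of its second iterated integral are fixed linear combinations of the real and imaginary parts of $X_I^2$ and $Y_I$. For $|I|\le1$ the required bounds follow from Proposition \ref{p.area} and the rapid decay of $w$. A longer interval can be cut into pieces $I_l$ with lengths in $[\frac12,1]$. Then
$$
|X_I|+|Y_I|^{1/2}\le C\sum_l\|w\|_{I_l}\le C\big(1+\operatorname{dist}(0,I)\big)^{-1},
$$
while $\int_I(1+u^2)^{-1}du\ge C^{-1}(1+\operatorname{dist}(0,I))^{-2}$.

For $|t|\le2$, let $S_{N,I}$ be the scattering matrix on $I$ of a primitive of $t\beta_N$. Expand it in iterated integrals by (S2). Using $J(a)J(a')=-\diag(a\bar a',\bar aa')$ and Theorem \ref{t.lyons}, we obtain
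\begin{gather}
\|S_{N,I}-\Id\|\le C|t|\,\omega(I)^{2/5},\label{e.tail}\\
\big\|S_{N,I}-\Id-tJ(X_I)+t^2\diag(Y_I,\overline{Y_I})\big\|\le C|t|^3 .\label{e.cubic}
\end{gather}
Since $\beta_N$ is integrable and $\omega(\R)<\infty$, these bounds extend to unbounded $I$.

Take $I=\R$. Then $X_\R=B(\xi)$, and Plancherel's theorem gives
$$
Y_\R=\frac12|B_N(\xi)|^2+\frac i{2\pi}\,\mathrm{p.v.}\!\int\frac{|B_N(\xi+\mu)|^2}{\mu}\,d\mu .
$$
By \eqref{e.flat}, the range $|\mu|\le N-|\xi|$ contributes nothing to the integral, and the rest contributes $O((1+|\xi|)/N)$. So $Y_\R\to\frac12$ as $N\to\infty$. The expansion in \eqref{e.cubic} therefore agrees, in the limit, with that of $E(t,B(\xi))$ to second order. Applying \eqref{e.tail} to the two half-lines outside $[-b,b]$, we get
\begin{equation}\label{e.limit}
\limsup_{N\to\infty}\big\|S_{N,[-b,b]}-E(t,B(\xi))\big\|\le C\big(|t|^3+|t|\,b^{-2/5}\big).
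\end{equation}
The constant does not depend on $\xi$.

Let $\varphi_N(s)=\int_{-b}^s\beta_N$ on $[-b,b]$. The estimates for $X_I$ at $\xi=0$ show that these functions are uniformly $\frac12$-H\"older, that $|\varphi_N|\le C$, and that $\varphi_N(b)=1+O(b^{-2/5})$. A subsequence converges uniformly to a function $\varphi_\infty$ with the same properties. By (S4), the matrix $S_{t\varphi_\infty}(\xi)$ satisfies the bound \eqref{e.limit} for every $\xi$.

For $b$ large we have $\varphi_\infty(b)\ge\frac12$, and we put $\varphi=\varphi_\infty/\varphi_\infty(b)$. This normalisation replaces $t$ by $t/\varphi_\infty(b)$, which changes $E(t,B(\xi))$ by $O(|t|b^{-2/5})$. The theorem follows.
\end{proof}

\appendix
\section{Closing after one period}

The zigzag of Example \ref{x.zigzag} has $f_\theta(\xi)=1$ at $\xi=4\pi k/L$, so it closes after one period. We show that such coincidences can be removed by a perturbation whose effect is small at every radius.

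\begin{lem}\label{l.one}
Let $\theta$ be continuous and periodic, and constant on a closed interval $I\subset(0,L)$ of positive length. Let $\mathcal E$ be the Banach space of $C^1$ functions on $I$ which vanish at its endpoints, extended by zero to $[0,L]$ and then periodically. For each $\varepsilon>0$ there is a $\chi\in\mathcal E$ such that
$$
\sup|\chi|<\varepsilon,\qquad \sup_\xi|f_{\theta+\chi}-f_\theta|<\varepsilon,\qquad f_{\theta+\chi}(\xi)<1\ \text{ for all }\xi>0 .
$$
\end{lem}

\begin{proof}
By (S2), the scattering matrix of $\theta+\chi$ on $I$ is within $\int_I|\chi'|$ of $\Id$. So the first two conditions hold whenever $\int_I|\chi'|<\varepsilon$. The third says that $V(L)\ne\Id$ for all $\xi>0$, where $V$ now solves \eqref{e.V} for $\theta+\chi$.

For a compact interval $\Xi\subset(0,\infty)$, let $\mathcal O_\Xi$ be the set of $\chi\in\mathcal E$ such that $V(L)\ne\Id$ for all $\xi\in\Xi$. This set is open. By Baire's theorem it suffices to show that it is dense.

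The map $(\chi,\xi)\mapsto V(L)$ is smooth. Put $G=Ve^{(\theta+\chi)J}$. By variation of constants, the derivative in a direction $\dot\chi\in\mathcal E$ is
$$
\Big(\xi\int_I\dot\chi(s)\,\mathbf n(s)\,ds\Big)V(L),\qquad \mathbf n=G\,JD\,G^{-1}.
$$
The vector $\mathbf n(s)\in\mathfrak{su}(2)$ has constant length, and $\mathbf n'=G(\xi J-2\chi'D)G^{-1}$ does not vanish. So its values span at least two dimensions. Hence the derivative in $\chi$ has rank at least $2$ at every point with $\xi>0$.

Fix $\chi_0\in\mathcal E$. By compactness of $\Xi$, there is a finite-dimensional subspace $\mathcal E_0\subset\mathcal E$ on which this derivative has rank at least $2$ at $(\chi_0+e,\xi)$, for all small $e\in\mathcal E_0$ and all $\xi$ near $\Xi$. The set of such pairs $(e,\xi)$ with $V(L)=\Id$ is locally contained in a submanifold of codimension $2$ in $\mathcal E_0\times\R$. Its projection to $\mathcal E_0$ therefore has measure zero. So $\chi_0+e\in\mathcal O_\Xi$ for some arbitrarily small $e$.
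\end{proof}

\end{document}
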